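\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}
\def\cT{\mathcal T}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cK{\mathcal K}\def\cO{\mathcal O}\def\cU{\mathcal U}
\def\evec{\mathbf e}\def\uvec{\mathbf u}\def\e{\varepsilon}\def\w{\omega}
\def\one{\mathbf 1}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Recovery of passage times]{Recovery of passage times from the geodesic tree: proof via a log-concave random surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

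\begin{abstract}
We show that one geodesic tree of a random growth model, regarded as a bare set of edges, determines the passage times up to errors no larger than those of a Gaussian free field. In the exponential corner growth model, the conditional variance of the last-passage time at distance $n$, given the tree, has exact order $\log n$. Without conditioning the order is $n^{2/3}$. The same upper bound holds for a Busemann function given its tree of semi-infinite geodesics. For first-passage percolation on $\Z^d$ with a positive log-concave density on the half-line, the conditional variance is at most logarithmic for $d=2$ and tight for $d\ge3$. Nothing is assumed about the limit shape. The proof treats the conditioned passage times as a log-concave surface with hard constraints and extracts stiffness from these constraints.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Two growth models and their geodesic trees}
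In the {\it exponential corner growth model} (CGM) the sites of $\Z^2$ carry independent weights $Y_x\sim\mathrm{Exp}(1)$. For $x\le y$, the last-passage time $G_{x,y}$ is the largest total weight of a path from $x$ to $y$ with steps $\evec_1,\evec_2$, both endpoints included. The almost surely unique maximizing path is the {\it geodesic}. The geodesics that start at the origin form a spanning tree $\cT_0$ of the first quadrant.

There is also a tree for each direction $\uvec$ in $\cU=\{(t,1-t):0<t<1\}$. Almost surely each site emits a unique semi-infinite geodesic with direction $\uvec$, and these coalesce into a spanning tree $\cT_\uvec$ of $\Z^2$ \cite{FP,Sep}. The passage time that goes with this tree is the {\it Busemann function}
\[ B^\uvec_{x,y}=\lim_{n\to\infty}\,[G_{x,v_n}-G_{y,v_n}],\qquad v_n/n\to\uvec. \]

In {\it first-passage percolation} (FPP) on $\Z^d$, $d\ge2$, the edges carry i.i.d.\ continuously distributed weights $\w_e>0$, and $T_{x,y}$ is the least total weight of a path from $x$ to $y$. The minimizing paths from the origin form a spanning tree $\cT$ of $\Z^d$. If $T_{0,x}$ is read as the time when an infection reaches $x$, then $\cT$ records who infected whom.

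\subsection{Aim of the paper and earlier work}
The theory of geodesics runs from passage times to trees. Sepp\"al\"ainen \cite{Sep} obtains $\cT_\uvec$ by following the minimal increments of $B^\uvec$, and derives from this its coalescence and Pimentel's self-duality \cite{Pim}. That direction of the theory has recently been carried much further for general weights. In the planar CGM the shape function is differentiable and every nontrivial semi-infinite geodesic is generated by a Busemann function \cite{JRS1,JRS2}. Planar FPP has no bi-infinite geodesics \cite{OAI}.

This paper concerns the opposite direction. The step from $B^\uvec$ to $\cT_\uvec$ keeps one bit per site and discards every real number. How much of the passage time can be recovered from these bits? The answer is that nearly all of it can. A geodesic of length $n$ has $n$ unobserved weights, yet the tree leaves an uncertainty of only $\sqrt{\log n}$ about their sum in the plane. In FPP of higher dimension the uncertainty is of order one.

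The closest earlier result is the logarithmic lower bound of Pemantle and Peres \cite{PP} on the variance of planar exponential FPP; see also Newman and Piza \cite{NP}. Pemantle and Peres condition on the entire order in which the cluster grows. We use their argument for our lower bounds. Our upper bounds show that the tree, which contains much less information than that order, already brings the variance down to the same level. We know of no earlier bound on the conditional variance given the tree that improves on the unconditional one.

\subsection{Other related work}
Alberts and Cator \cite{AC} studied the polyhedral cone of weights for which one given path is a geodesic. In the scaling limit, Rahman \cite{Rah} showed that a Busemann function determines the directed landscape. There the observed data are real-valued.

Our variance estimate starts from the Helffer--Sj\"ostrand method \cite{HS,NS}, in a form for marginals related to that of Ball, Barthe and Naor \cite{BBN}. From Magazinov and Peled \cite{MP} we take the idea that convexity on a set of positive probability suffices. Their inequalities use convexity at the configuration itself, and for the exponential CGM the Hessian vanishes throughout the support. We therefore move each configuration until it meets a constraint. Dario \cite{Dar} uses the Langevin dynamics for a similar purpose with degenerate smooth potentials. The renormalization in Section \ref{s:perc} is a standard sprinkling scheme in the manner of Sznitman \cite{Szn}.

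\subsection{Notation and conventions}
We write $|x|$ for the $\ell^\infty$ norm, $|x|_1$ for the $\ell^1$ norm, and $\Lambda(x,n)=\{y\in\Z^d:|y-x|\le n\}$. Sites $x,y$ are {\it $*$-adjacent} if $|x-y|=1$. The {\it level} of $z\in\Z^2$ is $z_1+z_2$. For an ordered pair $e=(b,a)$ and a function $u$, $\nabla_eu=u(a)-u(b)$. Constants $c,C$ are positive and finite and may change from line to line. Put
\[ R_2(x)=\log(2+|x|)\qquad\text{and}\qquad R_d(x)=1\quad\text{for }d\ge3. \]
For $x\neq0$ this is the order of the effective resistance between $0$ and $x$ in $\Z^d$.

\section{Main results on geodesic trees}\label{s:main}

The first two theorems are for the exponential CGM.

\begin{theorem}\label{t:bus}
Fix $\uvec\in\cU$ and $\e>0$. There is a constant $C$ such that, for all $x,y\in\Z^2$,
\[ \P\bigl\{\Var(B^\uvec_{x,y}\mid\cT_\uvec)\le C\log(2+|x-y|)\bigr\}\ge1-\e. \]
\end{theorem}

For comparison, $B^\uvec_{0,n\evec_1}$ is a sum of $n$ i.i.d.\ exponential variables, so its variance is linear in $n$. The dual tree of \cite{Pim,Sep} generates the same $\sigma$-algebra as $\cT_\uvec$ and can replace it in the theorem.

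\begin{theorem}\label{t:p2p}
{\rm(i)} There is $c>0$ such that, almost surely, for all $x\in\Z^2_{\ge0}$,
\[ \Var(G_{0,x}\mid\cT_0)\ge c\log(2+|x|). \]

{\rm(ii)} Fix a compact set $J\subset\cU$ and $\e>0$. There is a constant $C$ such that, whenever $x/|x|_1\in J$,
\[ \P\bigl\{\Var(G_{0,x}\mid\cT_0)\le C\log(2+|x|)\bigr\}\ge1-\e. \]
\end{theorem}

By Chebyshev's inequality, $G_{0,x}-\E[G_{0,x}\mid\cT_0]$ is tight on the scale $\sqrt{\log|x|}$. Hence Johansson's Tracy--Widom limit \cite{Joh}, on the scale $|x|^{1/3}$, also holds for the function $\E[G_{0,x}\mid\cT_0]$ of the tree alone.

The next theorem needs neither planarity nor exact solvability. The assumption is:
\begin{equation}\label{ass}
\text{$\w_e$ has a log-concave density $f$ on $(0,\infty)$ that is everywhere positive.}
\end{equation}
Examples are the exponential and half-normal laws, and the gamma and Weibull laws with shape parameter at least one.

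\begin{theorem}\label{t:fpp}
Let $d\ge2$, assume \eqref{ass}, and fix $\e>0$. There is a constant $C$ such that, for all $x,y\in\Z^d$,
\[ \P\bigl\{\Var(T_{0,x}-T_{0,y}\mid\cT)\le CR_d(x-y)\bigr\}\ge1-\e. \]
In particular, for $d\ge3$ the family $\{T_{0,x}-\E[T_{0,x}\mid\cT]\}_{x\in\Z^d}$ is tight.
\end{theorem}

For exponential edge weights the recovery can be made explicit, and the order $R_d$ is optimal. Orient the edges arbitrarily. For $e=(b,a)$ put $t_e=1$ if $b$ is the parent of $a$ in $\cT$, $t_e=-1$ if $a$ is the parent of $b$, and $t_e=0$ otherwise.

\begin{theorem}\label{t:eden}
Let $\w_e\sim\mathrm{Exp}(1)$.

{\rm(i)} For each finitely supported unit flow $\theta$ from $0$ to $x$,
\[ \E\Bigl[\Bigl(T_{0,x}-\sum_e\theta_et_e\Bigr)^2\,\Bigr]=\sum_e\theta_e^2\,\P(e\in\cT). \]
Hence $\E\Var(T_{0,x}\mid\cT)$ is at most the effective resistance between $0$ and $x$.

{\rm(ii)} There is $c>0$ such that, almost surely,
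\[ \varliminf_{|x|\to\infty}\Var(T_{0,x}\mid\cT)/R_d(x)\ge c. \]
\end{theorem}

\begin{remark}
These results locate the fluctuations in the tree. They do not determine the size of the unconditional fluctuations, and they say nothing about the limit shape. For last-passage percolation we treat only exponential weights. We also do not prove a lower bound in Theorem \ref{t:bus}, or that the residual field converges to a Gaussian free field.
\hfill$\triangle$\end{remark}

\subsection*{Outline of the proofs}
The upper bounds in Theorems \ref{t:bus}--\ref{t:fpp} are proved in three steps.
\begin{enumerate}[(i)]
\item A variance bound for log-concave surfaces, in terms of the resistance of a network of ``active'' arcs (Section \ref{s:surf}).
\item A resistance bound for a lattice from which a sparse dependent set of bad sites is removed (Section \ref{s:perc}).
\item Identification of the conditional law, and construction of active arcs near every site that is not bad (Section \ref{s:cgm} for the CGM and Section \ref{s:fpp} for FPP).
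\end{enumerate}
The appendix contains a planar comparison lemma.

\section{Log-concave surfaces with degenerate potentials}\label{s:surf}

\subsection{Active arcs}
Let $V$ be a finite set with a distinguished point $o$, and let $A$ be a set of ordered pairs of points of $V$, called {\it arcs}. A {\it surface} is a function $h\in\R^V$ with $h(o)=0$. Let $\mu$ be a probability measure on surfaces with density proportional to $e^{-H}$, where
\begin{equation}\label{H}
H(h)=\sum_{e\in A}U_e(\nabla_eh)+\Xi(h)
\end{equation}
and the functions $U_e$ and $\Xi$ are smooth and convex.

Fix $\kappa\ge1$. Assume that each point lies on at most $\kappa$ arcs. Assume also that each arc $e$ comes with a set $Z_e$ of at most $\kappa$ surfaces $\zeta$, each with Euclidean norm at most $\kappa$ and with $|\nabla_e\zeta|=1$.

\begin{definition}\label{d:act}
The arc $e$ is {\rm active} at $h$ if there are $\zeta\in Z_e$ and $\tau\in(0,\kappa]$ such that
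\begin{enumerate}[{\rm(a)}]
\item $H(h+t\zeta)\le H(h)+\kappa$ for $0\le t\le\tau$, and
\item $\int_0^\tau U_e''(\nabla_e(h+t\zeta))\,dt\ge1/\kappa$.
\end{enumerate}
\end{definition}

Thus an active arc can be brought, at bounded cost, through a range where its potential is curved. Given $x,y\in V$ and $\rho>0$, let $\cG$ be the set of surfaces $h$ such that
\begin{equation}\label{G}
(u(x)-u(y))^2\le\rho\sum_{e\text{ active at }h}(\nabla_eu)^2\qquad\text{for all }u\in\R^V.
\end{equation}

\begin{proposition}\label{p:var}
If $\mu(\cG)\ge1/2$, then $\Var_\mu(h(x)-h(y))\le C(\kappa)(1+\rho)$.
\end{proposition}

\begin{proof}
Write $F(h)=h(x)-h(y)$, and let $\partial$ denote the gradient in the variable $h$. Let $S=F(h)+\xi$, where $h\sim\mu$ and $\xi$ is an independent standard Gaussian. Denote the density of $S$ by $e^{-W}$. Given $S=s$, the surface has the law $\mu_s$ with Hamiltonian $H_s=H+(s-F)^2/2$. Differentiation gives $W''(s)=1-\Var_{\mu_s}(F)$.

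\smallskip
{\bf Step 1.} {\it A formula for $W''$.}
Let $\mathcal L$ be the operator $\psi\mapsto\operatorname{tr}\Hess\psi-\partial H_s\cdot\partial\psi$. The functions $\mathcal L\psi$ with $\psi\in C_c^\infty$ are dense in the mean-zero subspace of $L^2(\mu_s)$; see \cite{CFM}. Therefore
\[ \Var_{\mu_s}(F)=\sup_\psi\bigl\{-2E_{\mu_s}[F\mathcal L\psi]-E_{\mu_s}[(\mathcal L\psi)^2]\bigr\}. \]
Put $u=\partial\psi$ and $u(o)=0$, so that $u$ is a surface that depends on $h$. Integration by parts gives $E_{\mu_s}[F\mathcal L\psi]=-E_{\mu_s}[F(u)]$ and $E_{\mu_s}[(\mathcal L\psi)^2]=E_{\mu_s}[F(u)^2+Q(u)]$, where
\[ Q(u)=\sum_{z\in V}\|\partial u(z)\|^2+u\cdot(\Hess H)u. \]
Consequently
\begin{equation}\label{W}
W''(s)=\inf_\psi E_{\mu_s}\bigl[(1-F(u))^2+Q(u)\bigr].
\end{equation}
In particular $W$ is convex.

\smallskip
{\bf Step 2.} {\it Active arcs are controlled by $Q$.}
Fix $e$ and $\zeta\in Z_e$, and put $v=\nabla_eu$. Suppose that $e$ is active at $h$ by means of $\zeta$ and $\tau$, and that $|s-F(h)|\le1$. For each $t\in[0,\tau]$,
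\[ v(h)^2\le2v(h+t\zeta)^2+2\kappa\int_0^\tau(\zeta\cdot\partial v)^2(h+t'\zeta)\,dt'. \]
Average this over $t$ with the weight $U_e''(\nabla_e(h+t\zeta))$ and use (b). Then multiply by $e^{-H_s(h)}$, which by (a) is at most $Ce^{-H_s(h+t\zeta)}$ for $t\le\tau$. The result is
\[ v(h)^2e^{-H_s(h)}\le C\int_0^\kappa\Bigl(\bigl[U_e''v^2+\|\partial v\|^2\bigr]e^{-H_s}\Bigr)(h+t\zeta)\,dt, \]
with $C=C(\kappa)$. Integrate over all such $h$, using the translation invariance of Lebesgue measure, and sum over $\zeta$ and $e$. Since $\Xi$ is convex and degrees are bounded,
\begin{equation}\label{hardy}
E_{\mu_s}\Bigl[\one\{|s-F|\le1\}\sum_{e\text{ active}}(\nabla_eu)^2\Bigr]\le CE_{\mu_s}[Q(u)].
\end{equation}

\smallskip
{\bf Step 3.} {\it From curvature to variance.}
On $\cG$ we have $1\le2(1-F(u))^2+2\rho\sum_{e\text{ active}}(\nabla_eu)^2$. So \eqref{W} and \eqref{hardy} give
\[ q(s):=\mu_s(\cG\cap\{|s-F|\le1\})\le C(1+\rho)W''(s). \]
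Now $Eq(S)=\mu(\cG)P(|\xi|\le1)\ge1/3$, so $P\{q(S)\ge1/6\}\ge1/6$. Hence $P\{W''(S)\ge\lambda\}\ge1/6$ for $\lambda=c(\kappa)/(1+\rho)$.

We finish as in \cite{MP}. Let $m=\max e^{-W}$. By unimodality $E|W'(S)|=2m$. The set $\{|W'|\le\sqrt\lambda,\ W''\ge\lambda\}$ has Lebesgue measure at most $2/\sqrt\lambda$. Thus
\[ \frac16\le P\{|W'(S)|>\sqrt\lambda\}+\frac{2m}{\sqrt\lambda}\le\frac{4m}{\sqrt\lambda}. \]
A log-concave density with maximum $m$ has variance at most a universal constant times $m^{-2}$; see \cite{MP}. Therefore $\Var_\mu(F)\le\Var(S)\le C/\lambda$.
\end{proof}

\subsection{Passage to conditional variances}
Our conditional laws have hard constraints, and our trees are infinite. The next lemma handles both limits.

\begin{lemma}\label{l:lim}
Let $F\in L^2(\P)$ and $\cF_N\uparrow\cF$, where each $\cF_N$ is generated by a countable partition. Fix $\kappa,\rho,\sigma_0,\e>0$. Assume the following for large $N$.
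\begin{enumerate}[{\rm(a)}]
\item On each atom of $\cF_N$, $F=h(x)-h(y)$ for a random surface $h$. The conditional law $\mu$ of $h$ is the total variation limit, as $\sigma\to0$, of measures $\mu^\sigma$ of the form \eqref{H} with constant $\kappa$.
\item There is an event $E_N$ on which $h$ satisfies \eqref{G} relative to $\mu^\sigma$ for all $\sigma<\sigma_0$, and $\varliminf_N\P(E_N)\ge1-\e$.
\end{enumerate}
Then $\P\{\Var(F\mid\cF)\le C(\kappa)(1+\rho)\}\ge1-4\e$.
\end{lemma}

\begin{proof}
By Markov's inequality, $\P(E_N\mid\cF_N)\ge3/4$ with probability at least $1-4\P(E_N^c)$. On such an atom, the set $\cG^\sigma$ defined by \eqref{G} has $\mu(\cG^\sigma)\ge3/4$. Hence $\mu^\sigma(\cG^\sigma)\ge1/2$ for small $\sigma$. Proposition \ref{p:var} and lower semicontinuity of the variance give $\Var(F\mid\cF_N)\le C(\kappa)(1+\rho)$ on that atom. Finally, $\Var(F\mid\cF_N)\to\Var(F\mid\cF)$ almost surely by martingale convergence.
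\end{proof}

\section{Percolation estimates}\label{s:perc}

A {\it cluster} of a set $\cB\subset\Z^d$ is a $*$-connected component. Let $\cC(v)$ be the cluster of $v$, with $\cC(v)=\varnothing$ if $v\notin\cB$.

\subsection{Resistance after removal of a sparse set}
For $x\neq y$ and $0<a\le1$, let $D$ be the cube of radius $a|x-y|+1$ centered at $(x+y)/2$. Let $\Pi(x,y,a)$ be the set of sites within distance $d$ of the convex hull of $D\cup\{x,y\}$.

\begin{lemma}\label{l:res}
Let $\cB$ be a stationary random set with $\E|\cC(0)|^2\le\e\le1$. With probability at least $1-3\e$ there is a finite set $\cK$ of nearest-neighbor edges with no endpoint in $\cB$ such that
\[ (u(x)-u(y))^2\le C(a,d)\,\e^{-1}R_d(x-y)\sum_{e\in\cK}(\nabla_eu)^2\qquad\text{for all }u. \]
Each endpoint of an edge of $\cK$ lies in $\Pi(x,y,a)$ or is $*$-adjacent to a cluster that meets $\Pi(x,y,a)$.
\end{lemma}

\begin{proof}
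Choose a site $w$ uniformly from $D$. Let $\gamma$ be a self-avoiding lattice path from $x$ to $y$ that stays within distance $d$ of the broken line through $x,w,y$. The probability $p(v)$ that $\gamma$ visits $v$ vanishes off $\Pi(x,y,a)$, and it is at most $C(1+|v-x|)^{1-d}+C(1+|v-y|)^{1-d}$. Hence $\sum_vp(v)^2\le CR_d(x-y)$.

All clusters are finite. Say that a cluster $\cC$ {\it encloses} $v$ if $v$ is not in the infinite nearest-neighbor component of $\Z^d\setminus\cC$. Let $\partial\cC$ be the set of sites that are $*$-adjacent to $\cC$ and not enclosed by it. This set is disjoint from $\cB$, and it is connected by nearest-neighbor edges (\cite[Lemma 2.23]{Kes}; see also \cite{Tim}).

A cluster that encloses $x$ contains sites $x+k\evec_1$ and $x-k'\evec_1$ with $k,k'\ge0$, so it has at least $k+1$ sites. The probability that $x$ is enclosed is therefore at most $\E|\cC(0)|\le\e$, and the same holds for $y$. Suppose that neither is enclosed.

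Follow $\gamma$ until it is about to enter a cluster $\cC$. The current site is joined to $x$ off $\cB$, so it lies in $\partial\cC$. The site after the last visit of $\gamma$ to $\cC$ is joined to $y$ off $\cC$, so it too lies in $\partial\cC$. Connect these two sites inside $\partial\cC$ and continue along $\gamma$. This gives a path from $x$ to $y$ that avoids $\cB$.

Sum $|\nabla_eu|$ along that path and average over $w$. We obtain $|u(x)-u(y)|\le\sum_ek_e|\nabla_eu|$, where the sum runs over edges with no endpoint in $\cB$ and
\[ k_e=P(e\in\gamma)+\sum_{\cC:\,e\subset\partial\cC}\ \sum_{v\in\cC}p(v). \]
Each edge lies in at most $3^d$ of the sets $\partial\cC$, and $\partial\cC$ has at most $C|\cC|$ edges. By the Cauchy--Schwarz inequality,
\[ \sum_ek_e^2\le C\sum_vp(v)^2\bigl(1+|\cC(v)|^2\bigr). \]
The right side has mean at most $CR_d(x-y)$. Markov's inequality and Cauchy--Schwarz complete the proof, with $\cK=\{e:k_e>0\}$.
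\end{proof}

\subsection{Renormalization with sprinkling}

\begin{lemma}\label{l:ren}
Fix $\bar\eta>0$. For each large integer $L$, let $(\cB_\eta)_{0\le\eta\le\bar\eta}$ be stationary random subsets of $\Z^d$ that increase with $\eta$ and are functions of an i.i.d.\ field of weights. Assume:
\begin{enumerate}[{\rm(a)}]
\item $L^\gamma\,\P(0\in\cB_{\bar\eta})\to0$ as $L\to\infty$, for every $\gamma$.
\item For $n\ge L$, $q\in\Z^d$ and $0\le\eta\le\bar\eta-n^{-1/4}$, there is a set $\cB'$ determined by the weights in $\Lambda(q,n^{3/2}/10)$ such that, with probability at least $1-\exp(-n^{1/4})$,
\[ \cB_\eta\cap\Lambda(q,3n)\subset\cB'\subset\cB_{\eta+n^{-1/4}}. \]
\end{enumerate}
Then the clusters of $\cB_0$ satisfy $\E|\cC(0)|^2\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Put $n_0=L$, $n_{k+1}=\lceil n_k^{3/2}\rceil$ and $\eta_k=\bar\eta-\sum_{j<k}n_j^{-1/4}$. For large $L$ all $\eta_k$ are positive. A {\it $k$-crossing at $q$} is a $*$-path inside $\Lambda(q,3n_k)$ from $\Lambda(q,n_k)$ to a site at distance $3n_k$ from $q$. Let $p_k$ be the probability that $\cB_{\eta_k}$ contains a $k$-crossing at $0$.

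A $(k+1)$-crossing at $0$ visits the $\ell^\infty$ spheres of radii $n_{k+1}$ and $2n_{k+1}$. Cover each sphere by $Cn_k^{(d-1)/2}$ boxes of radius $n_k$ centered on it. The crossing then contains $k$-crossings at two centers that are at least $n_{k+1}$ apart. The sets $\cB'$ given by (b) at these centers are independent. With $r_k=\exp(-n_k^{1/4})$, this gives
\[ p_{k+1}\le Cn_k^{d-1}\bigl[(p_k+r_k)^2+2r_k\bigr]. \]
For large $L$, (a) gives $p_0\le n_0^{-6d}$, and induction gives $p_k\le n_k^{-6d}$ for all $k$. If $\cC(0)$ reaches distance $3n_k$, then $\cB_0$ contains a $k$-crossing at $0$. Hence
\[ \E|\cC(0)|^2\le(6L+1)^{2d}\,\P(0\in\cB_0)+\sum_{k\ge0}(6n_{k+1}+1)^{2d}n_k^{-6d}\longrightarrow0.\qedhere \]
\end{proof}

\section{The corner growth model}\label{s:cgm}

\subsection{Busemann functions}
Parametrize $\cU$ by
\[ \uvec(\alpha)=\frac{(\alpha^2,(1-\alpha)^2)}{\alpha^2+(1-\alpha)^2},\qquad0<\alpha<1, \]
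and write $B^\alpha=B^{\uvec(\alpha)}$. We use the following facts from \cite[Theorem 3.3 and Lemma 4.1]{Sep}.
\begin{enumerate}[(B1)]
\item $B^\alpha$ is additive and covariant under shifts, and $Y_z=B^\alpha_{z,z+\evec_1}\wedge B^\alpha_{z,z+\evec_2}$. The edge of $\cT_{\uvec(\alpha)}$ out of $z$ is the one that attains this minimum.
\item Along a down-right path the increments $B^\alpha_{z,z+\evec_1}\sim\mathrm{Exp}(\alpha)$ and $B^\alpha_{z,z+\evec_2}\sim\mathrm{Exp}(1-\alpha)$ are independent. They are also independent of the weights strictly southwest of the path.
\item $\Delta^\alpha_z:=B^\alpha_{z+\evec_1,z+\evec_2}=B^\alpha_{z,z+\evec_2}-B^\alpha_{z,z+\evec_1}$ is nondecreasing in $\alpha$.
\item $G_{x,y}-Y_y\le B^\alpha_{x,y}$ for $x\le y$, with equality if $y$ lies on the path of $\cT_{\uvec(\alpha)}$ out of $x$.
\end{enumerate}
The point-to-point analogue of $\Delta^\alpha_z$ is $\Delta^{(v)}_z=G_{z+\evec_1,v}-G_{z+\evec_2,v}$, defined for $v\ge z+\evec_1+\evec_2$.

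\subsection{The conditional law}\label{s:law}
We treat two cases together. In the {\it Busemann case},
\[ V=[-N,N]^2\cap\Z^2,\quad o=(N,N),\quad h(z)=B^\alpha_{z,o},\quad\Delta=\Delta^\alpha. \]
In the {\it point-to-point case} we reflect through the origin, so that the tree consists of the geodesics that end at $0$, and put
\[ V=[-N,0]^2\cap\Z^2,\quad o=0,\quad h(z)=G_{z,0}-Y_0,\quad\Delta=\Delta^{(0)}. \]
Let $V^\circ$ be $V$ without its north and east sides. In both cases, for $z\in V^\circ$,
\[ h(z)=Y_z+h(z+\evec_1)\vee h(z+\evec_2),\qquad\Delta_z=h(z+\evec_1)-h(z+\evec_2). \]
Let $p(z)$ be the neighbor that attains the maximum and $p'(z)$ the other one. On the north and east sides let $p(z)$ be the next site toward $o$. The $\sigma$-algebras $\cF_N=\sigma\{p(z):z\in V^\circ\}$ increase to the one generated by the tree.

Define a directed graph on $V$ with two kinds of arcs.
\begin{itemize}
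\item The {\it tree arcs} are $(p(z),z)$ for $z\ne o$. They lower the level by one.
\item The {\it cross arcs} are $(p'(z),p(z))$ for $z\in V^\circ$. They preserve the level.
\end{itemize}
Call $\nabla_eh$ the {\it slack} of the arc $e$. For $z\in V^\circ$ the two arcs above have slacks $Y_z$ and $|\Delta_z|$. Slacks are almost surely positive, so the graph is acyclic.

The variables $h(z)-h(p(z))$ are independent exponentials with rates $r_z\in\{1,\alpha,1-\alpha\}$; in the Busemann case this is (B2). Once the map $p$ is fixed, they are a linear function of $h$ with unit Jacobian. So, given $\cF_N$, the density of $h$ is proportional to
\[ e^{-\Xi(h)}\prod_e\one\{\nabla_eh\ge0\},\qquad\Xi(h)=\sum_{z\ne o}r_z\bigl(h(z)-h(p(z))\bigr). \]
For $0<\sigma<1$, define $\mu^\sigma$ by \eqref{H} with this $\Xi$ and with $U_e(y)=-\log\Phi(y/\sigma)$, where $\Phi$ is the standard normal distribution function. Dominated convergence gives condition (a) of Lemma \ref{l:lim}. We also record that
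\begin{equation}\label{wall}
0\le U_e\le-\log\Phi(-1)\ \text{ on }[-\sigma,\infty),\qquad\int_{-\sigma}^0U_e''\ge\frac12.
\end{equation}

\subsection{Regular sites}
For a large integer $L$ put
\[ K=\lfloor L^{1/5}\rfloor,\qquad\delta=K^{-5/2},\qquad M=\lceil(K+1)/\delta\rceil,\qquad m=4M+2. \]
Then $(m+1)(K+1)\le L/2$ when $L$ is large. Given two fields $\Delta^-$ and $\Delta^+$, call a site $z$ {\it regular} if the following hold.
\begin{enumerate}[(R1)]
\item $Y_z\le K$, $\Delta^+_z\le K$ and $\Delta^-_z\ge-K$.
\item No antidiagonal has $K$ consecutive sites in $\Lambda(z,L)$ with $\Delta^+\ge0$ at all of them, or with $\Delta^-\le0$ at all of them.
\item Let $w_0=z$, and let $w_1,\dots,w_m$ be any sites such that $w_j$ has level $z_1+z_2+1-j$ and $|w_j-w_{j-1}|\le K+1$. Then $Y_{w_j}\ge\delta$ for more than $m/2$ indices $j\ge1$.
\end{enumerate}
Regularity is preserved when $\Delta^+$ is lowered or $\Delta^-$ is raised.

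\begin{lemma}\label{l:reg}
Fix $0<\alpha_-\le\alpha_+<1$. Let $\cB_0$ be the set of sites that are not regular for $(\Delta^-,\Delta^+)=(\Delta^{\alpha_-},\Delta^{\alpha_+})$. Then $\E|\cC(0)|^2\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Fix $\bar\eta>0$ with $[\alpha_--\bar\eta,\alpha_++\bar\eta]\subset(0,1)$. Define $\cB_\eta$ in the same way from the pair $(\Delta^{\alpha_--\eta},\Delta^{\alpha_++\eta})$. These sets increase with $\eta$ by (B3). We check the hypotheses of Lemma \ref{l:ren}.

By (B2), the variables $\Delta^\beta_z$ are i.i.d.\ along an antidiagonal, have exponential tails, and are positive with probability $\beta$. So (R1) or (R2) fails with probability at most $CL^2e^{-cK}$. Condition (R3) fails with probability at most $(2K+3)^m2^m\delta^{m/2}$, which is at most $2^{-m}$ for large $L$. This gives (a).

For (b), put $\beta=\alpha_++\eta$ and $\beta'=\beta+n^{-1/4}$. Let $v$ be a site nearest to
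\[ q+\tfrac1{20}n^{3/2}\,\uvec\bigl(\tfrac12(\beta+\beta')\bigr). \]
As $z$ ranges over $\Lambda(q,4n)$, the direction of $v-z$ varies by $O(n^{-1/2})$. Lemma \ref{l:app}, applied with a margin of order $n^{-1/4}$, shows that
\[ \Delta^\beta\le\Delta^{(v)}\le\Delta^{\beta'}\quad\text{on }\Lambda(q,4n) \]
outside an event of probability $Cn^4\exp(-cn^{1/2})$. In the same way choose $v'$ so that $\Delta^{(v')}$ lies between $\Delta^{\alpha_--\eta-n^{-1/4}}$ and $\Delta^{\alpha_--\eta}$. Let $\cB'$ consist of the sites of $\Lambda(q,3n)$ that are not regular for $(\Delta^{(v')},\Delta^{(v)})$. This set depends only on the weights in $\Lambda(q,n^{3/2}/10)$ and satisfies (b).
\end{proof}

\subsection{Active arcs}
Let $Z_e$ consist of all surfaces $\zeta$ with values in $\{0,1/M,\dots,1\}$ that are supported within distance $2L$ of $e$ and satisfy $\nabla_e\zeta=-1$.

\begin{lemma}\label{l:act}
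For large $L$ there is $\kappa=\kappa(L)$ with the following property. Suppose that $z$ is regular, that $\Lambda(z,L)\subset V^\circ$, and that $\Delta^-\le\Delta\le\Delta^+$ on $\Lambda(z,L)$. Then $z$, $z+\evec_1$ and $z+\evec_2$ are connected, disregarding orientation, by arcs in $\Lambda(z,L)$ that are active at $h$ for every $\sigma<1$.
\end{lemma}

\begin{proof}
Call a tree arc {\it heavy} if its slack is at least $\delta$. We first claim that
\begin{equation}\label{conf}
\parbox{0.8\textwidth}{a directed path from $z+\evec_1$ or $z+\evec_2$ with at most $2M$ heavy arcs stays inside $\Lambda(z,L/2)$.}
\end{equation}
Consecutive cross arcs point the same way along their antidiagonal. They correspond to consecutive sites at which $\Delta$ has the same sign. By (R2), inside $\Lambda(z,L/2)$ the path uses fewer than $K$ cross arcs in a row. So it stays within distance $(m+1)(K+1)\le L/2$ of $z$ until it has used $m$ tree arcs. If it did use $m$ tree arcs, their heads would form a sequence as in (R3), and more than $2M$ of these arcs would be heavy. This proves \eqref{conf}.

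The arcs $(p'(z),p(z))$ and $(p(z),z)$ connect the three sites, and each has slack at most $K$ by (R1). Replace each of them by a longest directed path with the same endpoints. Let $e=(b,a)$ be an arc of one of these two paths. It suffices to show that $e$ lies in $\Lambda(z,L)$ and is active.

By maximality, $e$ is the only directed path from $b$ to $a$. The slacks along the longest path add up to at most $K<M\delta$. Hence $\nabla_eh\le K$, and $b$ is reached from $z+\evec_1$ or $z+\evec_2$ by a directed path with fewer than $M$ heavy arcs.

Let $n(w)\in[0,\infty]$ be the least number of heavy arcs on a directed path from $b$ to $w$ that does not use $e$. Define
\[ \zeta(w)=\bigl(1-n(w)/M\bigr)^+. \]
Then $\zeta(b)=1$ and $\zeta(a)=0$. By \eqref{conf}, $\zeta$ is supported in $\Lambda(z,L/2)$. So $e$ lies in $\Lambda(z,L)$ and $\zeta\in Z_e$. For an arc $e'\ne e$ we have $\nabla_{e'}\zeta\ge-1/M$ if $e'$ is heavy, and $\nabla_{e'}\zeta\ge0$ otherwise.

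Take $\tau=\nabla_eh+\sigma\le K+1$. As $t$ runs from $0$ to $\tau$, the slack of $e$ in $h+t\zeta$ falls to $-\sigma$. Every other slack stays nonnegative, because a heavy arc loses at most $(K+1)/M\le\delta$. Condition (b) of Definition \ref{d:act} follows from \eqref{wall}. Only $O(L^2)$ slacks change, each by at most $K+1$. So \eqref{wall} and the linearity of $\Xi$ give condition (a).
\end{proof}

Each arc lies in $\Lambda(z,L)$ for at most $(2L+1)^2$ sites $z$. Hence, if every endpoint of a set $\cK$ of lattice edges satisfies the hypotheses of Lemma \ref{l:act}, then
\begin{equation}\label{comp}
\sum_{e\in\cK}(\nabla_eu)^2\le C(L)\sum_{e\text{ active at }h}(\nabla_eu)^2\qquad\text{for all }u.
\end{equation}

\subsection{Completion of the proofs}
It is enough to prove the upper bounds with probability $1-C\e$ for a universal $C$ and for $\e<1$.

\begin{proof}[Proof of Theorem \ref{t:bus}]
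Let $\uvec=\uvec(\alpha)$ and $x\ne y$. Take $\alpha_-=\alpha_+=\alpha$, and use Lemma \ref{l:reg} to fix $L$ with $\E|\cC(0)|^2\le\e$. Apply Lemma \ref{l:res} to $\cB_0$ with $a=1$. Let $E_N$ be the event that the set $\cK$ exists and that its $L$-neighborhood lies in $V^\circ$. Since $\cK$ is finite, $\varliminf_N\P(E_N)\ge1-3\e$.

On $E_N$, \eqref{comp} gives \eqref{G} with $\rho=CR_2(x-y)$, where $C$ depends only on $\alpha$ and $\e$. Now apply Lemma \ref{l:lim} to $F=B^\alpha_{x,y}=h(x)-h(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:p2p}]
Part (i). We follow \cite{PP}. The set $\{z\ge0:G_{0,z}\le t\}$ is a Markov chain of Young diagrams in which each outer corner is filled at rate one. Let $\cO$ be the $\sigma$-algebra generated by the order in which the sites are filled. It determines $\cT_0$, because the parent of a site is the later of its predecessors.

Given $\cO$, the holding times are independent exponentials. The rate after $k$ sites are filled is the number of outer corners, which is at most $1+\sqrt{2k}$. The time $G_{0,x}$ is the sum of an $\cO$-measurable number of the first holding times, and this number is at least $|x|_1+1$. Hence
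\[ \Var(G_{0,x}\mid\cT_0)\ge\E\bigl[\Var(G_{0,x}\mid\cO)\bigm|\cT_0\bigr]\ge\sum_{k=0}^{|x|_1}(1+\sqrt{2k})^{-2}. \]

\smallskip
Part (ii). Work in the reflected picture of Section \ref{s:law}. Choose $\alpha_-<\alpha_+$ and a closed convex cone $\Gamma$ such that $-J$ lies in the interior of $\Gamma$ and all directions of $-\Gamma$ lie strictly between $\uvec(\alpha_-)$ and $\uvec(\alpha_+)$. Fix $L$ with $\E|\cC(0)|^2\le\e$.

Let $r$ be large and $|x|_1\ge4r$. Let $s$ be a site nearest to $-rx/|x|_1$. For small $a$ and $c_1\le1/6$, depending only on $J$ and $\Gamma$, every $v\in\Pi(s,-x,a)$ satisfies
\[ |v|\ge r/4\qquad\text{and}\qquad\Lambda(v,3c_1|v|)\subset\Gamma. \]
Fix $r\ge4L/c_1$ so large that each of the following events has probability at least $1-\e$.
\begin{itemize}
\item $\Delta^{\alpha_-}_z\le\Delta^{(0)}_z\le\Delta^{\alpha_+}_z$ for all $z\in\Gamma$ with $|z|\ge r/8$. This is possible by Lemma \ref{l:app} and a union bound.
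\item $|\cC(v)|<c_1|v|$ for all $v$ with $|v|\ge r/4$. This is possible because $\E|\cC(0)|^2<\infty$ makes the probabilities of failure summable over $\Z^2$.
\end{itemize}
Apply Lemma \ref{l:res} to the points $s$ and $-x$. On the two events above, every endpoint of $\cK$ satisfies the hypotheses of Lemma \ref{l:act} once $N$ is large. By \eqref{comp} and Lemma \ref{l:lim}, the conditional variance of $h(-x)-h(s)$ given the tree is at most $CR_2(x)$ with probability at least $1-20\e$.

Finally, $G_{-x,0}=h(-x)-h(s)+G_{s,0}$, and $\E G_{s,0}^2$ is bounded in terms of $r$. Markov's inequality bounds the conditional variance of $G_{s,0}$. It also covers the finitely many $x$ with $|x|_1<4r$.
\end{proof}

\section{First-passage percolation}\label{s:fpp}

\subsection{The conditional law}
Assume \eqref{ass}. Then $f$ is bounded and has an exponential tail. Write $\bar F(y)=\P(\w_e>y)$. Let $\cT^N$ be the union of the geodesics from $0$ to the sites of $\Lambda(0,N)$. The $\sigma$-algebras $\cF_N=\sigma(\cT^N)$ increase to $\sigma(\cT)$.

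Fix a possible value $\mathsf t$ of $\cT^N$, with vertex set $V$, and put $o=0$. The arcs are the lattice edges with both endpoints in $V$, and those in $\mathsf t$ are oriented from parent to child. Let $h(z)$ be the weight of the path in $\mathsf t$ from $0$ to $z$. Up to a null set, $\cT^N=\mathsf t$ if and only if every path between two sites $a,b\in V$ has weight at least $|h(a)-h(b)|$. On this event $h=T_{0,\cdot}$ on $V$.

A path between sites of $V$ splits into arcs and excursions through the complement of $V$. Let $\Psi(h)$ be the probability that all these excursions satisfy the inequality above. Given $\cT^N=\mathsf t$, the density of $h$ is then proportional to
\begin{equation}\label{fdens}
\prod_{e\in\mathsf t}f(\nabla_eh)\prod_{e\notin\mathsf t}\bar F(|\nabla_eh|)\cdot\Psi(h).
\end{equation}
The function $\bar F(|\cdot|)$ is log-concave. So is $\Psi$: with finitely many excursions this is Pr\'ekopa's theorem \cite{Pre}, and log-concavity passes to the decreasing limit. Moreover $\Psi$ depends only on the values of $h$ outside $\Lambda(0,N-1)$.

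Convolve each factor in \eqref{fdens}, in the variables on which it depends, with a Gaussian of variance $\sigma^2$. This defines a measure $\mu^\sigma$ of the form \eqref{H}, in which $\Xi$ comes from $\Psi$. The first product converges in $L^1$ as $\sigma\to0$. The other factors are bounded by one and converge almost everywhere. So condition (a) of Lemma \ref{l:lim} holds.

\subsection{Active arcs}
Fix $\delta>0$ with $\P(\w_e<\delta)\le(8d)^{-2}$, and call an edge {\it heavy} if $\w_e\ge\delta$. For large $L$ put $K=\lfloor\sqrt L\rfloor$ and $M=\lceil2(K+1)/\delta\rceil$. Call $z$ {\it regular} if
\begin{itemize}
\item all edges in $\Lambda(z,L)$ have weights in $[e^{-K},K]$, and
\item every self-avoiding path of $2M$ edges that starts in $\Lambda(z,1)$ has at least $M$ heavy edges.
\end{itemize}
A site fails to be regular with probability at most $CL^de^{-cK}+3^d4^{-M}$. Regularity of $z$ depends only on the weights in $\Lambda(z,L)$. So Lemma \ref{l:ren} applies with every $\cB_\eta$ equal to the set of irregular sites, and $\E|\cC(0)|^2\to0$ as $L\to\infty$.

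Let $Z_e$ consist of the surfaces with values in $M^{-1}\Z\cap[-1,1]$ that are supported within distance $2L$ of $e$ and satisfy $|\nabla_e\zeta|=1$.

\begin{lemma}\label{l:actf}
For large $L$ there are $\kappa$ and $\sigma_0>0$, independent of $N$ and $\mathsf t$, with the following property. If $z$ is regular and $\Lambda(z,L)\subset\Lambda(0,N-1)$, then $z$ is connected to each of its neighbors by arcs in $\Lambda(z,L)$ that are active at $h$ for all $\sigma<\sigma_0$.
\end{lemma}

\begin{proof}
Let $U^\sigma$ be the smoothed potential of a tree arc. We claim that there is $y_0\in[0,e^{-K})$ such that, for small $\sigma$,
\begin{equation}\label{y0}
(U^\sigma)'(e^{-K})-(U^\sigma)'(y_0)\ge1,\qquad U^\sigma\le C(L)\ \text{ on }[y_0,2K+1].
\end{equation}
On $(0,\infty)$ the convex functions $U^\sigma$ converge to $-\log f$. Hence the limit points of their derivatives lie between the one-sided derivatives of $-\log f$. If $f(0+)=0$, these one-sided derivatives tend to $-\infty$ at $0$, and any small $y_0>0$ works. If $f(0+)>0$, take $y_0=0$. The smoothed density at $0$ tends to $f(0+)/2$, while its derivative there tends to $+\infty$. This proves \eqref{y0}.

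In $\Lambda(z,L)$ we have $|\nabla_eh|\le\w_e\le K$. The moves below change $h$ only in $\Lambda(z,L-1)$, so they do not change $\Xi$. They keep the increments of the affected tree arcs in $[y_0,2K+1]$, and those of the other affected arcs in $[-2K-1,2K+1]$. On these intervals the potentials are bounded above and below, uniformly in small $\sigma$. Thus condition (a) of Definition \ref{d:act} holds, and only (b) needs checking.

\smallskip
{\bf Case 1.} {\it $e=(b,a)$ is a tree arc in $\Lambda(z,L/2)$.}
Take $\zeta=-\one_{\{a\}}$ and $\tau=\nabla_eh-y_0$. The increment of $e$ sweeps $[y_0,e^{-K}]$, and the tree arcs out of $a$ get longer. So $e$ is active by \eqref{y0}.

\smallskip
Now let $e$ be an edge at $z$ that is not in $\mathsf t$. Label its endpoints so that $h(b)<h(a)$.

\smallskip
{\bf Case 2.} {\it $a$ is a descendant of $b$.}
The tree path from $b$ to $a$ has weight at most $K<M\delta$. By regularity it has fewer than $2M$ edges. These are active by Case 1.

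\smallskip
{\bf Case 3.} {\it $a$ is not a descendant of $b$.}
Then $b\neq0$. If $w$ is $b$ or a descendant of $b$, let $n(w)$ count the heavy edges on the tree path from $b$ to $w$, and put $\zeta(w)=(1-n(w)/M)^+$. Put $\zeta=0$ elsewhere. By regularity, $\zeta$ is supported in $\Lambda(b,2M)$.

Take $\tau=h(a)-h(b)+1\le K+1$. The tree arc into $b$ gets longer. Heavy tree arcs below $b$ lose at most $(K+1)/M\le\delta/2$, and the other tree arcs do not change. The difference between the heights at $a$ and $b$ sweeps $[-1,0]$. The potential $U_e$ is even and convex, so
\[ \int_{-1}^0U_e''=U_e'(1)\ge U_e(1)-U_e(0)\longrightarrow-\log\bar F(1)>0\qquad(\sigma\to0). \]
Hence $e$ is active.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{t:fpp}]
Let $x\ne y$ and $\e<1$. Fix $L$ with $\E|\cC(0)|^2\le\e$, and apply Lemma \ref{l:res} with $a=1$. Let $E_N$ be the event that $\cK$ exists and that its $L$-neighborhood lies in $\Lambda(0,N-1)$. Then $\varliminf_N\P(E_N)\ge1-3\e$. On $E_N$, Lemma \ref{l:actf} gives \eqref{comp}, and hence \eqref{G} with $\rho=CR_d(x-y)$. Lemma \ref{l:lim} proves the bound with probability $1-12\e$. Tightness for $d\ge3$ follows from the conditional Chebyshev inequality.
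\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eden}]
Part (i). Put $h=T_{0,\cdot}$. By the memoryless property, $b$ infects a neighbor $a$ at rate one while $b$ is infected and $a$ is not. This period has length $(h(a)-h(b))^+$. Subtract the compensated counting processes of the two orientations of $e$. We find that $t_e-\nabla_eh$ is the terminal value of a mean-zero martingale with quadratic variation $\one\{e\in\cT\}$.

The martingales of distinct edges have no common jumps, so they are orthogonal. Since $\sum_e\theta_e\nabla_eh=T_{0,x}$, the identity follows. The infimum of $\sum_e\theta_e^2$ over these flows is the effective resistance.

\smallskip
Part (ii). Again we follow \cite{PP}. Let $\cO$ be generated by the sequence of edges along which infections occur, so that $\sigma(\cT)\subset\cO$. Let $P_k$ be the number of edges that leave the infected set when it has $k$ sites. Given $\cO$, the holding times are independent with laws $\mathrm{Exp}(P_k)$. As in the proof of Theorem \ref{t:p2p}(i),
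\[ \Var(T_{0,x}\mid\cT)\ge\E\Bigl[\,\sum_{k=1}^{|x|}P_k^{-2}\Bigm|\cT\Bigr]. \]
Since $P_1=2d$, this settles $d\ge3$.

Let $d=2$. By the shape theorem \cite{Ric}, the sum of the first $n$ holding times is almost surely asymptotic to $c_0\sqrt n$ for a constant $c_0>0$. Isoperimetry gives $P_k\ge c\sqrt k$. So Kolmogorov's criterion, applied conditionally on $\cO$, shows that this sum differs from $\sum_{k\le n}P_k^{-1}$ by $o(\sqrt n)$. By the Cauchy--Schwarz inequality,
\[ \sum_{4^i<k\le4^{i+1}}P_k^{-2}\ge\frac{(c_0+o(1))^2\,4^i}{3\cdot4^i}\qquad\text{almost surely as }i\to\infty. \]
Sum over $i$ and apply the conditional Fatou lemma.
\end{proof}

\appendix
\section{Planar comparison}

Write $u_1(\beta)$ for the first coordinate of $\uvec(\beta)$. The next lemma is a quantitative form of the path-crossing comparison used in \cite{Sep}.

\begin{lemma}\label{l:app}
Let $I\subset(0,1)$ be a compact interval. There are constants $c,C$ such that the following holds. Let $\beta<\beta'$ in $I$, $0<\eta<1$, $v\ge z+\evec_1+\evec_2$ and $n=|v-z|_1$. If
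\[ u_1(\beta)+\eta\le(v_1-z_1)/n\le u_1(\beta')-\eta, \]
then $\P\{\Delta^\beta_z\le\Delta^{(v)}_z\le\Delta^{\beta'}_z\}\ge1-Cne^{-c\eta^4n}$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the left inequality. We may assume $\eta n\ge4$, since otherwise the bound is trivial. Let $\gamma$ be the path of $\cT_{\uvec(\beta)}$ out of $x=z+\evec_1$. Let $y$ be its site on the level of $v$, and write $y-x=(n-1)\xi$.

Suppose first that $y_1\le v_1$. Then $\gamma$ meets the geodesic from $z+\evec_2$ to $v$ at some site $w$. By (B4) and additivity,
\[ \Delta^\beta_z=B^\beta_{z+\evec_1,w}-B^\beta_{z+\evec_2,w}\le G_{z+\evec_1,w}-G_{z+\evec_2,w}\le\Delta^{(v)}_z. \]
The last step holds because $w$ lies on the geodesic from $z+\evec_2$ to $v$, and is an admissible intermediate point for paths from $z+\evec_1$ to $v$.

If $y_1>v_1$, then $\xi_1\ge u_1(\beta)+\eta/2$. Fix one of the at most $n$ such values of $y$. We have $\E B^b_{x,y}=(n-1)\varphi(b)$, where $\varphi(b)=\xi_1/b+\xi_2/(1-b)$, and
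\[ \varphi'(\beta)=-(\xi_1-u_1(\beta))\bigl(\beta^{-2}+(1-\beta)^{-2}\bigr)\le-\eta/2. \]
Since $\varphi''$ is bounded near $I$, the choice $b=\beta+c'\eta$ with $c'$ small gives $\varphi(b)\le\varphi(\beta)-c\eta^2$. If $\gamma$ visits $y$, then $B^\beta_{x,y}\le B^b_{x,y}$ by (B4). So one of these two variables deviates from its mean by at least $c\eta^2n$.

By (B2), each of them is the sum of a horizontal and a vertical sum of at most $n$ i.i.d.\ exponentials. Chernoff's bound shows that such a deviation has probability at most $Ce^{-c\eta^4n}$. A union bound over $y$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} T.~Alberts and E.~Cator, On the passage time geometry of the last passage percolation problem, {\it ALEA} 18 (2021).
\bibitem{BBN} K.~Ball, F.~Barthe and A.~Naor, Entropy jumps in the presence of a spectral gap, {\it Duke Math. J.} 119 (2003).
\bibitem{CFM} D.~Cordero-Erausquin, M.~Fradelizi and B.~Maurey, The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems, {\it J. Funct. Anal.} 214 (2004).
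\bibitem{Dar} P.~Dario, Upper bounds on the fluctuations for a class of degenerate convex $\nabla\phi$-interface models, {\it ALEA} 21 (2024).
\bibitem{FP} P.~A.~Ferrari and L.~Pimentel, Competition interfaces and second class particles, {\it Ann. Probab.} 33 (2005).
\bibitem{HS} B.~Helffer and J.~Sj\"ostrand, On the correlation for Kac-like models in the convex case, {\it J. Stat. Phys.} 74 (1994).
\bibitem{JRS1} C.~Janjigian, F.~Rassoul-Agha and T.~Sepp\"al\"ainen, Differentiability of the shape function in the planar corner growth model, arXiv:2611.33433.
\bibitem{JRS2} C.~Janjigian, F.~Rassoul-Agha and T.~Sepp\"al\"ainen, Geodesics with a common direction in the planar corner growth model, arXiv:2612.13572.
\bibitem{Joh} K.~Johansson, Shape fluctuations and random matrices, {\it Comm. Math. Phys.} 209 (2000).
\bibitem{Kes} H.~Kesten, Aspects of first passage percolation, Lecture Notes in Math. 1180, Springer, 1986.
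\bibitem{MP} A.~Magazinov and R.~Peled, Concentration inequalities for log-concave distributions with applications to random surface fluctuations, arXiv:2006.05393.
\bibitem{NS} A.~Naddaf and T.~Spencer, On homogenization and scaling limit of some gradient perturbations of a massless free field, {\it Comm. Math. Phys.} 183 (1997).
\bibitem{NP} C.~M.~Newman and M.~S.~T.~Piza, Divergence of shape fluctuations in two dimensions, {\it Ann. Probab.} 23 (1995).
\bibitem{OAI} OpenAI, No bigeodesics in planar first-passage percolation, preprint, github.com/openai/math, 2026.
\bibitem{PP} R.~Pemantle and Y.~Peres, Planar first-passage percolation times are not tight, in {\it Probability and Phase Transition}, Kluwer, 1994.
\bibitem{Pim} L.~Pimentel, Duality between coalescence times and exit points in last-passage percolation models, {\it Ann. Probab.} 44 (2016).
\bibitem{Pre} A.~Pr\'ekopa, On logarithmic concave measures and functions, {\it Acta Sci. Math. (Szeged)} 34 (1973).
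\bibitem{Rah} M.~Rahman, The KPZ fixed point determines the directed landscape, arXiv:2612.22005.
\bibitem{Ric} D.~Richardson, Random growth in a tessellation, {\it Proc. Cambridge Philos. Soc.} 74 (1973).
\bibitem{Sep} T.~Sepp\"al\"ainen, Existence, uniqueness and coalescence of directed planar geodesics: proof via the increment-stationary growth process, {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020).
\bibitem{Szn} A.-S.~Sznitman, Vacant set of random interlacements and percolation, {\it Ann. of Math.} 171 (2010).
\bibitem{Tim} \'A.~Tim\'ar, Boundary-connectivity via graph theory, {\it Proc. Amer. Math. Soc.} 141 (2013).
\end{thebibliography}

\end{document}
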